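\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{A net-free proof of invertibility and universality of ESDs\\ for inhomogeneous random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

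\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Jain and Silwal on complex random matrices with independent, uniformly anti-concentrated entries. The first says that the least singular value is typically $\Omega(n^{-1/2})$ when the expected squared Hilbert--Schmidt norm is $O(n^2)$. The second says that the empirical spectral distribution is universal.

Our proof of the first theorem is self-contained, and gives a slightly better bound under a weaker hypothesis. It uses no nets, random rounding or least common denominators. The main point is that all compressible vectors can be treated at once by translating a single integral against the density $e^{-\lambda\|w\|_1}$. For the second theorem, the only result that we take from random matrix theory is the replacement principle of Tao and Vu.
\end{abstract}

\section{Introduction}

\subsection{The least singular value}

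Write $s_1(A)\ge\dots\ge s_n(A)$ for the singular values of an $n\times n$ complex matrix $A$, so that
\[
s_n(A)=\min_{\|x\|_2=1}\|Ax\|_2 .
\]
For a matrix of independent standard Gaussians, $s_n(A)$ has order $n^{-1/2}$ \cite{Edelman}. Jain and Silwal \cite[Theorem 1.1]{JS} obtained a lower bound of this order for complex entries that may be heavy-tailed, uncentered and differently distributed. We prove their theorem in the following form. Here and below, $\widetilde X=X-X'$, where $X'$ is an independent copy of $X$.

\begin{theorem}\label{thm:lsv}
Let $K>0$ and $b\in(0,1)$. Suppose that the $n\times n$ matrix $A$ has independent complex entries and that
\begin{equation}\label{eq:hyp}
\E\|A\|_{\HS}^2\le Kn^2,\qquad \Pr\bigl(|\widetilde{A_{i,j}}|\ge b\bigr)\ge b\quad\text{for all }i,j.
\end{equation}
Then there is $C=C(K,b)$ such that, for every $\epsilon\ge0$,
\[
\Pr\Bigl(s_n(A)\le\frac{\epsilon}{\sqrt n}\Bigr)\le C\Bigl(\epsilon+\frac1{\sqrt n}\Bigr).
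\]
\end{theorem}

In \cite{JS}, the anti-concentration hypothesis is the stronger condition $\Pr(b\le|\widetilde{A_{i,j}}|\le b^{-1})\ge b$, and the bound is $C(\epsilon+e^{-c\epsilon^2n})$. Theorem \ref{thm:lsv} contains that statement, with $c=1$. Indeed, $n^{-1/2}\le\epsilon+e^{1-\epsilon^2n}$, as one sees by considering $\epsilon\ge n^{-1/2}$ and $\epsilon<n^{-1/2}$ separately.

Results of this kind follow the scheme of Rudelson and Vershynin \cite{RV}. One first shows that $A$ cannot nearly annihilate a compressible vector, meaning one that is close to sparse. The other vectors are handled through the distance from each column to the span of the rest. Under \eqref{eq:hyp} the hard step is the first: $\|A\|$ can have order $n$, and the usual net argument fails. Rebrova and Tikhomirov \cite{RT} overcame this for real i.i.d.\ entries with a covering theorem for random ellipsoids. Livshyts \cite{Livshyts} proved the real case of Theorem \ref{thm:lsv} with a net built by random rounding to a family of lattices, controlled by a regularized Hilbert--Schmidt norm. Her estimate for compressible vectors remains the standard tool; see \cite{LP} for a recent use. For real matrices, Livshyts, Tikhomirov and Vershynin \cite{LTV} went on to replace the error $n^{-1/2}$ by $e^{-cn}$, a refinement that we do not address. There is also a short net argument of Bordenave and Chafa\"i \cite[Appendix A]{BC} for complex entries, but it loses powers of $\|A\|$ and does not reach the scale $n^{-1/2}$.

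The proof in \cite{JS} uses a complex version of Livshyts's net theorem, a complex version of the randomized least common denominator of \cite{LTV} together with its lower bound on incompressible vectors, and two anti-concentration estimates. We keep the distance argument of \cite{RV} and replace these inputs by two short lemmas. Lemma \ref{lem:KR} is a form of the classical Kolmogorov--Rogozin inequality. Lemma \ref{lem:translate}, which is the new step, is a deterministic inequality
\[
\exp\bigl(-2\|Ax\|_2^2-\lambda\|x\|_1\bigr)\le 2\,Z(A)\,V(A)\qquad(\|x\|_2=1).
\]
Its right side does not involve $x$, and the expectations of $Z(A)$ and $V(A)$ can be bounded row by row. Markov's inequality then does the work of the net and the union bound.

This step has several antecedents. Replacing a net by a change of measure is the idea of the PAC-Bayesian method, which Oliveira \cite{Oliveira} and Mourtada \cite{Mourtada} applied to sample covariance matrices. Translating a symmetric measure is also the device in Talagrand's proof of the dual Sudakov inequality \cite[Section 3.3]{LT}. The observation that a centered random perturbation of $x$ sees $\|A\|_{\HS}$ instead of $\|A\|$ underlies random rounding \cite{Livshyts}. We are not aware of an earlier proof of Theorem \ref{thm:lsv} without nets, even for real matrices.

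\subsection{Universality of ESDs}

The empirical spectral distribution (ESD) $\mu_A$ gives mass $1/n$ to each eigenvalue of $A$, counted with multiplicity. Tao and Vu \cite{TVK} showed that, for a deterministic matrix plus i.i.d.\ noise, the ESD depends asymptotically only on the mean and variance of the noise. In an appendix to their paper, Krishnapur allowed the entries to have different laws, subject to a Fourier domination condition. The second theorem of Jain and Silwal weakens that condition to anti-concentration.

\begin{theorem}[{\cite[Theorem 1.2]{JS}}]\label{thm:esd}
Fix $0<\alpha<\beta<\infty$ and $b\in(0,1)$. For each $n$, let $M_n$ be a deterministic $n\times n$ matrix, with $\sup_n n^{-2}\|M_n\|_{\HS}^2<\infty$, and let $\sigma_{i,j}=\sigma^{(n)}_{i,j}\in[\alpha,\beta]$ be deterministic. Let $\bX=(x_{i,j})=(x^{(n)}_{i,j})$ be an $n\times n$ matrix with independent complex entries such that
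\begin{enumerate}
\item $\E x_{i,j}=0$ and $\E|x_{i,j}|^2=1$;
\item $\Pr(|\widetilde{x_{i,j}}|\ge b)\ge b$;
\item $n^{-2}\sum_{i,j}\E\bigl[|x_{i,j}|^2\mathbf 1\{|x_{i,j}|\ge\epsilon\sqrt n\}\bigr]\to0$ for every $\epsilon>0$ (Pastur's condition).
\end{enumerate}
Let $\bY=(y_{i,j})$ satisfy the same conditions. Put $A_n(\bX)=M_n+(\sigma_{i,j}x_{i,j})_{i,j}$, and define $A_n(\bY)$ likewise. Then
\[
\mu_{n^{-1/2}A_n(\bX)}-\mu_{n^{-1/2}A_n(\bY)}\to0\quad\text{in probability.}
\]
\end{theorem}

As in \cite{TVK}, convergence is tested against continuous functions of compact support.

\begin{remark}
In \cite{JS}, Theorem \ref{thm:esd} is obtained by inserting the least singular value bound into the argument of \cite{TVK}, where the moderately small singular values are controlled by Talagrand's concentration inequality. We give the deduction in full, and control those singular values by one more application of Lemma \ref{lem:KR}. Han and Song \cite{HanSong} recently found a different route to ESDs of inhomogeneous matrices, through moments of the determinant. It allows very sparse variance profiles, but its Dini-type hypothesis excludes entries with atoms, so it does not cover Theorem \ref{thm:esd}.
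\end{remark}

\noindent{\bf Notation:} We write $\|x\|_1$ and $\|x\|_2$ for the $\ell^1$ and $\ell^2$ norms of a complex vector. For a matrix $A$, the operator norm is $\|A\|$, the Hilbert--Schmidt norm is $\|A\|_{\HS}$, the adjoint is $A^\dagger$, and the $j$th column is $A_j$. The standard basis vectors are $e_j$, and $\ii=\sqrt{-1}$. A subscript on $\E$ names the variable being averaged.

\section{Anti-concentration for sums of independent random vectors}\label{sec:anti}

All of our anti-concentration estimates come from the next lemma. It is a variant of the Kolmogorov--Rogozin inequality \cite{Rogozin}, which is known to hold with constants independent of the dimension \cite{Siegel}. The proof follows Esseen's Fourier method \cite{Esseen}. The form below is convenient because its right side is less than $1$ for every $D>0$.

\begin{lemma}\label{lem:KR}
Let $b\in(0,1)$, and let $X_1,\dots,X_n$ be independent complex random variables with $\Pr(|\widetilde{X_j}|\ge b)\ge b$. For $v_1,\dots,v_n\in\C^m$, put $S=\sum_jX_jv_j$ and $D=\sum_j\min(\|v_j\|_2^2,1)$. Then
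\[
\E\,\frac1{1+\|S\|_2^2}\le\frac1{\sqrt{1+\kappa D}},\qquad\text{where }\kappa:=\frac{b^3}{40}.
\]
\end{lemma}

\begin{proof}
We may assume that every $r_j:=\min(\|v_j\|_2,1)$ is positive. Identify $\C^m$ with $\R^{2m}$, with its real dot product. Let $\xi=\sqrt{2\tau}\,g$, where $g$ is a standard Gaussian vector in $\R^{2m}$ and $\tau$ is an independent exponential variable of mean $1$. Then
\begin{equation}\label{eq:fourier}
\E e^{\ii\xi\cdot s}=\E e^{-\tau\|s\|_2^2}=\frac1{1+\|s\|_2^2}\qquad(s\in\R^{2m}).
\end{equation}
In particular, for $s\neq0$, the variable $\xi\cdot s/2$ has the Laplace density $h(\theta)=\|s\|_2^{-1}e^{-2|\theta|/\|s\|_2}$. Its density modulo $\pi$ is $\sum_{k\in\Z}h(\theta+k\pi)\le\max h+1/\pi$. (Since $h$ is unimodal, each term other than a largest one is at most the mean of $h$ over the adjacent interval of length $\pi$ on the side of that largest term.) The set $\{|\sin\theta|\le u\}$ has length at most $\pi u$ in each period, so
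\begin{equation}\label{eq:sine}
\Pr\bigl(|\sin(\xi\cdot s/2)|\le u\bigr)\le u\bigl(1+\pi/\|s\|_2\bigr)\qquad(u\ge0).
\end{equation}

Let $Y_j$ be independent of $\xi$, with the law of $\widetilde{X_j}$ conditioned on $|\widetilde{X_j}|\ge b$, and put
\[
U_j=r_j^{-1}\bigl|\sin\bigl(\xi\cdot(Y_jv_j)/2\bigr)\bigr|.
\]
Since $\|Y_jv_j\|_2\ge br_j$, \eqref{eq:sine} gives $\Pr(U_j\le u)\le5u/b$. Thus $U_j$ stochastically dominates a uniform variable on $[0,b/5]$.

Let $\phi_j$ be the characteristic function of $X_jv_j$. For each fixed $\xi$,
\[
1-|\phi_j(\xi)|^2=2\,\E_{\widetilde{X_j}}\sin^2\bigl(\xi\cdot(\widetilde{X_j}v_j)/2\bigr)\ge2br_j^2\,\E_{Y_j}U_j^2 .
\]
Now use, in order, \eqref{eq:fourier} with the inequality $y\le e^{-(1-y^2)/2}$, Jensen's inequality with weights $r_j^2/D$, and the stochastic domination:
\[
\E\frac1{1+\|S\|_2^2}
\le\E_\xi\exp\Bigl(-b\sum_jr_j^2\,\E_{Y_j}U_j^2\Bigr)
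\le\sum_j\frac{r_j^2}{D}\,\E e^{-bDU_j^2}
\le\int_0^1e^{-b^3Du^2/25}\,du .
\]
As $b^3/25\ge3\kappa/2$, the last integral is at most $\int_0^1(1+\kappa Du^2)^{-3/2}du=(1+\kappa D)^{-1/2}$.
\end{proof}

Theorem \ref{thm:lsv} needs only the following two scalar cases.

\begin{corollary}\label{cor:KR}
Let $X_1,\dots,X_n$ be as in Lemma \ref{lem:KR}, and let $v\in\C^n$.
\begin{enumerate}
\item If $\|v\|_2\ge1$, then $\E\bigl(1+|\sum_jv_jX_j|^2\bigr)^{-1}\le(1+\kappa)^{-1/2}$.
\item If $\|v\|_2=1$, $\|v\|_1\ge\delta\sqrt n$ with $\delta>0$, and $t\ge n^{-1/2}$, then $\Pr\bigl(|\sum_jv_jX_j|\le t\bigr)\le3t/(\delta\sqrt\kappa)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case $D\ge1$. In the second, apply the lemma to the coefficients $v_j/t$. Since $y=\min(y,1)\max(y,1)$, the Cauchy--Schwarz inequality gives
\[
\frac{\delta^2n}{t^2}\le\|v/t\|_1^2\le D\sum_j\max(|v_j/t|^2,1)\le D(t^{-2}+n)\le2nD .
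\]
By Markov's inequality, the probability is at most $2(\kappa D)^{-1/2}\le3t/(\delta\sqrt\kappa)$.
\end{proof}

\section{Proof of Theorem \ref{thm:lsv}}\label{sec:lsv}

We divide the unit vectors according to whether $\|x\|_1<\delta\sqrt n$. Those that satisfy this inequality play the role of the compressible vectors, and we treat them first.

Given $\lambda>0$, let $W\in\C^n$ have the probability density $p(w)$ proportional to $e^{-\lambda\|w\|_1}$. Its coordinates are independent and symmetric, and
\[
\E|W_j|^2=\frac{\int_0^\infty r^3e^{-\lambda r}\,dr}{\int_0^\infty re^{-\lambda r}\,dr}=\frac6{\lambda^2}.
\]
For $y\in\C^n$ and a matrix $A$ with rows $R_1,\dots,R_n$, define
\[
\Phi(y)=\prod_{i=1}^n\frac1{1+|y_i|^2},\qquad
Z(A)=\int_{\|w\|_2\ge1}\Phi(Aw)\,p(w)\,dw,\qquad
V(A)=\prod_{i=1}^n\Bigl(1+\frac{12\|R_i\|_2^2}{\lambda^2}\Bigr).
\]

\begin{lemma}\label{lem:translate}
For every deterministic $n\times n$ matrix $A$ and every unit vector $x\in\C^n$,
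\[
\exp\bigl(-2\|Ax\|_2^2-\lambda\|x\|_1\bigr)\le2\,Z(A)\,V(A).
\]
\end{lemma}

\begin{proof}
The triangle inequality and the bound $1+|a+a'|^2\le e^{2|a|^2}(1+2|a'|^2)$ give
\[
p(x+w)\ge e^{-\lambda\|x\|_1}p(w),\qquad \Phi(Ax+Aw)\ge e^{-2\|Ax\|_2^2}\,\Phi(\sqrt2Aw).
\]
On the half-space $\Re\langle x,w\rangle\ge0$ we have $\|x+w\|_2\ge1$. Substituting $x+w$ for $w$ in $Z(A)$, we therefore get
\[
e^{2\|Ax\|_2^2+\lambda\|x\|_1}Z(A)\ge\int_{\Re\langle x,w\rangle\ge0}\Phi(\sqrt2Aw)\,p(w)\,dw=\frac12\,\E_W\Phi(\sqrt2AW),
\]
where the equality holds because the integrand is even. The function $\prod_i(1+u_i)^{-1}$ is log-convex, hence convex, on $[0,\infty)^n$. Also $\E_W|(\sqrt2AW)_i|^2=12\|R_i\|_2^2/\lambda^2$. So $\E_W\Phi(\sqrt2AW)\ge1/V(A)$ by Jensen's inequality.
\end{proof}

\begin{proposition}\label{prop:comp}
Let $A$ be as in Theorem \ref{thm:lsv}. There are $\gamma,\delta\in(0,1)$, depending only on $K$ and $b$, such that with probability at least $1-3e^{-\gamma n}$,
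\begin{equation}\label{eq:spread}
\text{every unit vector $x$ with }\|Ax\|_2\le\delta\sqrt n\text{ satisfies }\|x\|_1\ge\delta\sqrt n .
\end{equation}
\end{proposition}

\begin{proof}
Take $\gamma=\frac18\log(1+\kappa)$ and $\lambda=\sqrt{12Kn/\gamma}$. The rows of $A$ are independent, so part 1 of Corollary \ref{cor:KR} gives $\E\Phi(Aw)\le(1+\kappa)^{-n/2}=e^{-4\gamma n}$ whenever $\|w\|_2\ge1$. Hence
\[
\E Z(A)\le e^{-4\gamma n},\qquad
\E V(A)=\prod_i\Bigl(1+\frac{12\,\E\|R_i\|_2^2}{\lambda^2}\Bigr)\le e^{12Kn^2/\lambda^2}=e^{\gamma n}.
\]
By Markov's inequality, with probability at least $1-3e^{-\gamma n}$ we have both $2Z(A)\le e^{-3\gamma n}$ and $V(A)\le e^{2\gamma n}$. On this event, Lemma \ref{lem:translate} shows that
\[
2\|Ax\|_2^2+\lambda\|x\|_1\ge\gamma n\qquad\text{for all unit vectors }x.
\]
This implies \eqref{eq:spread} for any $\delta>0$ with $2\delta^2+\delta\sqrt{12K/\gamma}\le\gamma$.
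\end{proof}

\begin{remark}
A vector within Euclidean distance $\rho$ of a unit vector with at most $\theta n$ nonzero coordinates has $\ell^1$ norm at most $(\sqrt\theta+\rho)\sqrt n$. So Proposition \ref{prop:comp} contains the estimate for compressible vectors that \cite{JS} derives from \cite{Livshyts}, including its exponentially small failure probability.
\end{remark}

What remains is the invertibility-via-distance argument of \cite{RV}, written for the $\ell^1$ norm.

\begin{proof}[Proof of Theorem \ref{thm:lsv}]
We show that, for $\epsilon\ge n^{-1/2}$,
\begin{equation}\label{eq:final}
\Pr\bigl(s_n(A)\le\epsilon/\sqrt n\bigr)\le\frac{24\,\epsilon}{\delta^4\sqrt\kappa}+6e^{-\gamma n}.
\end{equation}
This suffices, because the left side is monotone in $\epsilon$ and $e^{-\gamma n}\le(\gamma n)^{-1/2}$. Put $t=2\epsilon/\delta\ge n^{-1/2}$. We may assume that $t\le\delta$, since otherwise the right side of \eqref{eq:final} exceeds $1$.

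The matrix $A^\dagger$ also satisfies \eqref{eq:hyp}. Let $\mathcal G$ be the event that \eqref{eq:spread} holds for both $A$ and $A^\dagger$, so that $\Pr(\mathcal G^c)\le6e^{-\gamma n}$. Let $H_j$ be the span of the columns other than $A_j$, and let
\[
J=\{j:\dist(A_j,H_j)\le t\}.
\]

\textbf{A given index is unlikely to lie in $J$.} Choose a unit vector $\nu_j\perp H_j$ as a measurable function of the columns other than $A_j$. If $j\in J$, then $\|A^\dagger\nu_j\|_2=|\langle A_j,\nu_j\rangle|\le t\le\delta\sqrt n$. On $\mathcal G$, this forces $\|\nu_j\|_1\ge\delta\sqrt n$. Since $A_j$ is independent of $\nu_j$, part 2 of Corollary \ref{cor:KR} gives
\begin{equation}\label{eq:onecol}
\Pr\bigl(\mathcal G\cap\{j\in J\}\bigr)\le\Pr\bigl(|\langle A_j,\nu_j\rangle|\le t,\ \|\nu_j\|_1\ge\delta\sqrt n\bigr)\le\frac{6\epsilon}{\delta^2\sqrt\kappa}.
\end{equation}

\textbf{A small singular value makes $J$ large.} Suppose that $\mathcal G$ holds and that $\|Ax\|_2\le\epsilon/\sqrt n$ for a unit vector $x$. Projecting $Ax$ onto $H_j^\perp$ gives $|x_j|\dist(A_j,H_j)\le\|Ax\|_2$, so $|x_j|\le\delta/(2\sqrt n)$ for $j\notin J$. By \eqref{eq:spread} and the Cauchy--Schwarz inequality,
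\[
\delta\sqrt n\le\|x\|_1\le\sqrt{|J|}+\delta\sqrt n/2 ,
\]
and so $|J|\ge\delta^2n/4$.

By \eqref{eq:onecol} and Markov's inequality, $\Pr(\mathcal G\cap\{|J|\ge\delta^2n/4\})\le24\epsilon/(\delta^4\sqrt\kappa)$. This proves \eqref{eq:final}.
\end{proof}

\section{Proof of Theorem \ref{thm:esd}}\label{sec:esd}

We use the following general criterion, which makes no independence assumption.

\begin{theorem}[Replacement principle, {\cite[Theorem 2.1]{TVK}}]\label{thm:replace}
Let $A_n,A_n'$ be $n\times n$ complex random matrices such that $n^{-2}(\|A_n\|_{\HS}^2+\|A_n'\|_{\HS}^2)$ is bounded in probability. Suppose that, for almost every $z\in\C$,
\[
\frac1n\log|\det(n^{-1/2}A_n-zI)|-\frac1n\log|\det(n^{-1/2}A_n'-zI)|\to0
\]
in probability. Then $\mu_{n^{-1/2}A_n}-\mu_{n^{-1/2}A_n'}\to0$ in probability.
\end{theorem}

Fix $z\in\C$, and put $B(\bX)=n^{-1/2}A_n(\bX)-zI$ and $B(\bY)=n^{-1/2}A_n(\bY)-zI$. Both $\sqrt nB(\bX)$ and $\sqrt nB(\bY)$ have independent entries and satisfy \eqref{eq:hyp}, with $K$ independent of $n$ and with $b\min(\alpha,1)$ in place of $b$. In this section, $\kappa$ is the corresponding constant from Lemma \ref{lem:KR}. For $\eta\ge0$, define
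\[
L_\eta(B)=\frac1{2n}\sum_{k=1}^n\log\bigl(s_k(B)^2+\eta^2\bigr),
\]
so that $L_\eta(B)\ge L_0(B)=\frac1n\log|\det B|$. Theorem \ref{thm:esd} reduces to two statements.

\begin{proposition}\label{prop:small}
Let $B$ be $B(\bX)$ or $B(\bY)$. For all $\eta,a>0$,
\[
\limsup_{n\to\infty}\Pr\bigl(L_\eta(B)-L_0(B)>a\bigr)\le2\kappa^{-1/3}\eta^{2/3}/a .
\]
\end{proposition}

\begin{proposition}\label{prop:compare}
For every fixed $\eta>0$, $L_\eta(B(\bX))-L_\eta(B(\bY))\to0$ in probability.
\end{proposition}

\begin{proof}[Propositions \ref{prop:small} and \ref{prop:compare} imply Theorem \ref{thm:esd}]
Fix $a,\eta>0$. Outside an event of probability at most $4\kappa^{-1/3}\eta^{2/3}/a+o(1)$, the quantities $L_0(B(\bX))$ and $L_0(B(\bY))$ are finite and differ by at most $3a$. Since $\eta$ is arbitrary, their difference tends to $0$ in probability, for every $z$. The Hilbert--Schmidt hypothesis of Theorem \ref{thm:replace} holds by Markov's inequality, and the theorem follows.
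\end{proof}

To prove Proposition \ref{prop:small}, we consider a smoothed proportion of singular values below $t$,
\[
N_t=\frac1n\sum_{k=1}^n\frac{t^2}{s_k(B)^2+t^2}=t\,\frac{d}{dt}L_t(B).
\]
The identity \eqref{eq:schur} below is a regularized form of the negative second moment identity of \cite{TVK}. Such identities are the usual starting point for Wegner estimates, as in \cite{ESY}.

\begin{lemma}\label{lem:wegner}
Let $B$ be $B(\bX)$ or $B(\bY)$. If $t\ge n^{-1/2}$, then $\E N_t\le\kappa^{-1/3}t^{2/3}$.
\end{lemma}

\begin{proof}
Put
\[
Q_j=t^2\Bigl(t^2I+\sum_{l\ne j}B_lB_l^\dagger\Bigr)^{-1},\qquad T_j=\frac1n\tr Q_j,\qquad q_j=t^{-2}B_j^\dagger Q_jB_j .
\]
The matrix $Q_j$ is independent of $B_j$, and $t^2(t^2I+BB^\dagger)^{-1}\preceq Q_j\preceq I$. In particular, $N_t\le T_j$. The Sherman--Morrison formula gives $B_j^\dagger(t^2I+BB^\dagger)^{-1}B_j=q_j/(1+q_j)$. The left sides sum to $n-nN_t$, so
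\begin{equation}\label{eq:schur}
N_t=\frac1n\sum_{j=1}^n\frac1{1+q_j}.
\end{equation}
Now $q_j=\|\sum_i\sqrt nB_{i,j}v_i\|_2^2$, where the vectors $v_i=Q_j^{1/2}e_i/(t\sqrt n)$ satisfy $\|v_i\|_2\le1$ and $\sum_i\|v_i\|_2^2=T_j/t^2$. Lemma \ref{lem:KR} therefore gives $\E[(1+q_j)^{-1}\mid Q_j]\le t/\sqrt{\kappa T_j}$. Multiplying \eqref{eq:schur} by $\sqrt{N_t}$, we conclude that
\[
(\E N_t)^{3/2}\le\E N_t^{3/2}\le\frac1n\sum_j\E\frac{\sqrt{T_j}}{1+q_j}\le\frac t{\sqrt\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
By Theorem \ref{thm:lsv}, applied to $\sqrt nB$ with $\epsilon=1/n$, the event $\mathcal E=\{s_n(B)>n^{-2}\}$ has probability $1-o(1)$. Let $n>\eta^{-2}$, and split the integral $L_\eta(B)-L_0(B)=\int_0^\eta N_t\,dt/t$ at $n^{-3}$ and $n^{-1/2}$. In the first range, $N_t\le n^4t^2$ on $\mathcal E$. In the second, $N_t\le N_{n^{-1/2}}$. Applying Lemma \ref{lem:wegner} in the second and third ranges, we obtain
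\[
\E\bigl[(L_\eta(B)-L_0(B))\mathbf 1_{\mathcal E}\bigr]\le n^{-2}+3(\kappa n)^{-1/3}\log n+\tfrac32\kappa^{-1/3}\eta^{2/3}.
\]
Markov's inequality completes the proof.
\end{proof}

Proposition \ref{prop:compare} is a standard Lindeberg comparison; compare \cite{Chatterjee} and \cite[Appendix C]{TVK}. Some care is needed because $\E x_{j,k}^2$ and $\E y_{j,k}^2$ need not agree. For this reason we interpolate the laws of all the entries at once, as in \cite{KY}.

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Implicit constants may depend on $\eta$ and $\beta$. For an $n\times n$ matrix $B$, put
\[
H(B)=\begin{pmatrix}0&B\\B^\dagger&0\end{pmatrix},\qquad G(B)=(H(B)-\ii\eta I)^{-1},\qquad f(B)=\log|\det(H(B)-\ii\eta I)| .
\]
The eigenvalues of $H(B)$ are $\pm s_k(B)$, so $f=2nL_\eta$ and $\|G(B)\|\le1/\eta$.

\textbf{Changing one entry.} Let $E_{j,k}=e_je_k^\dagger$ and $k'=n+k$. For $w\in\C$, the matrix $\Delta=H(wE_{j,k})$ has norm $|w|$ and rank at most $2$. For real $s$ and $m\ge1$,
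\begin{equation}\label{eq:deriv}
\frac{d^m}{ds^m}f(B+swE_{j,k})=(-1)^{m-1}(m-1)!\;\Re\tr\bigl[(G(B+swE_{j,k})\Delta)^m\bigr],
\end{equation}
which is $O(|w|^m)$ for $m\le3$. Write $G=G(B)$ and $\psi(w)=\min(|w|^2,|w|^3)$. Taylor's theorem, with the remainder bounded through either the second or the third derivative, gives
\begin{equation}\label{eq:taylor}
\begin{split}
f(B+wE_{j,k})=f(B)&+\Re\bigl(wG_{k',j}+\bar wG_{j,k'}-|w|^2G_{j,j}G_{k',k'}\bigr)\\
&-\tfrac12\Re\bigl(w^2G_{k',j}^2+\bar w^2G_{j,k'}^2\bigr)+O(\psi(w)).
\end{split}
\end{equation}

\textbf{Concentration.} By \eqref{eq:deriv}, $f$ is $O(1)$-Lipschitz in each entry. Each of the $n^2$ entries of $B(\bX)$ has variance $O(1/n)$, so $\Var f(B(\bX))=O(n)$ by the Efron--Stein inequality. The same holds for $\bY$. It therefore suffices to show that $\E f(B(\bX))-\E f(B(\bY))=o(n)$.

\textbf{Comparison of the means.} For $\theta\in[0,1]$, let $B^\theta$ have independent entries, each distributed as the corresponding entry of $B(\bX)$ with probability $\theta$ and as that of $B(\bY)$ otherwise. We take $B^\theta$ independent of $\bX$ and $\bY$. Let $B^{\theta,jk}$ be $B^\theta$ with its $(j,k)$ entry replaced by its mean, and put $u_{j,k}=\sigma_{j,k}x_{j,k}/\sqrt n$ and $u'_{j,k}=\sigma_{j,k}y_{j,k}/\sqrt n$. The law of each entry is affine in $\theta$, so the product rule gives
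\[
\frac d{d\theta}\E f(B^\theta)=\sum_{j,k}\E\bigl[f(B^{\theta,jk}+u_{j,k}E_{j,k})-f(B^{\theta,jk}+u'_{j,k}E_{j,k})\bigr].
\]
Expand both terms by \eqref{eq:taylor}. The contributions of its first line cancel in expectation, because $u_{j,k}$ and $u'_{j,k}$ are centered and $\E|u_{j,k}|^2=\E|u'_{j,k}|^2$. Hence
\begin{equation}\label{eq:interp}
\Bigl|\frac d{d\theta}\E f(B^\theta)\Bigr|\lesssim\frac1n\sum_{j,k}\E\bigl[|G(B^{\theta,jk})_{k',j}|^2+|G(B^{\theta,jk})_{j,k'}|^2\bigr]+\sum_{j,k}\E\bigl[\psi(u_{j,k})+\psi(u'_{j,k})\bigr].
\end{equation}
By the resolvent identity, $\E\|G(B^{\theta,jk})-G(B^\theta)\|^2\le\eta^{-4}\beta^2/n$. The first term on the right of \eqref{eq:interp} is thus $O(1+n^{-1}\E\|G(B^\theta)\|_{\HS}^2)=O(1)$. For the second, we have for every $\epsilon>0$
\[
\sum_{j,k}\E\psi(u_{j,k})\le\beta^3\epsilon n+\frac{\beta^2}n\sum_{j,k}\E\bigl[|x_{j,k}|^2\mathbf 1\{|x_{j,k}|\ge\epsilon\sqrt n\}\bigr]=\beta^3\epsilon n+o(n)
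\]
by Pastur's condition, and likewise for $u'_{j,k}$. So \eqref{eq:interp} is $o(n)$, uniformly in $\theta$. Integrating over $\theta\in[0,1]$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC}
C.~Bordenave and D.~Chafa\"i.
\newblock Around the circular law.
\newblock {\em Probability Surveys}, 9:1--89, 2012.

\bibitem{Chatterjee}
S.~Chatterjee.
\newblock A generalization of the Lindeberg principle.
\newblock {\em The Annals of Probability}, 34(6):2061--2076, 2006.

\bibitem{Edelman}
A.~Edelman.
\newblock Eigenvalues and condition numbers of random matrices.
\newblock {\em SIAM Journal on Matrix Analysis and Applications}, 9(4):543--560, 1988.

\bibitem{ESY}
L.~Erd\H{o}s, B.~Schlein, and H.-T. Yau.
\newblock Wegner estimate and level repulsion for Wigner random matrices.
\newblock {\em International Mathematics Research Notices}, 2010(3):436--479, 2010.

\bibitem{Esseen}
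C.-G. Esseen.
\newblock On the Kolmogorov--Rogozin inequality for the concentration function.
\newblock {\em Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete}, 5:210--216, 1966.

\bibitem{HanSong}
Y.~Han and Z.~Song.
\newblock A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices.
\newblock {\em arXiv:2611.25547}, 2026.

\bibitem{JS}
V.~Jain and S.~Silwal.
\newblock A note on the universality of ESDs of inhomogeneous random matrices.
\newblock {\em ALEA, Latin American Journal of Probability and Mathematical Statistics}, 18:1047--1059, 2021.
\newblock We follow the version arXiv:2006.05418.

\bibitem{KY}
A.~Knowles and J.~Yin.
\newblock Anisotropic local laws for random matrices.
\newblock {\em Probability Theory and Related Fields}, 169:257--352, 2017.

\bibitem{LT}
M.~Ledoux and M.~Talagrand.
\newblock {\em Probability in Banach Spaces}.
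\newblock Springer, 1991.

\bibitem{LP}
B.~Letwin and A.~R. Polavarapu.
\newblock On the smallest singular value of the product of random and deterministic matrices.
\newblock {\em arXiv:2607.06785}, 2026.

\bibitem{Livshyts}
G.~V. Livshyts.
\newblock The smallest singular value of heavy-tailed not necessarily i.i.d.\ random matrices via random rounding.
\newblock {\em Journal d'Analyse Math\'ematique}, 145:257--306, 2021.

\bibitem{LTV}
G.~V. Livshyts, K.~Tikhomirov, and R.~Vershynin.
\newblock The smallest singular value of inhomogeneous square random matrices.
\newblock {\em The Annals of Probability}, 49(3):1286--1309, 2021.

\bibitem{Mourtada}
J.~Mourtada.
\newblock Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices.
\newblock {\em The Annals of Statistics}, 50(4):2157--2178, 2022.

\bibitem{Oliveira}
R.~I. Oliveira.
\newblock The lower tail of random quadratic forms with applications to ordinary least squares.
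\newblock {\em Probability Theory and Related Fields}, 166:1175--1194, 2016.

\bibitem{RT}
E.~Rebrova and K.~Tikhomirov.
\newblock Coverings of random ellipsoids, and invertibility of matrices with i.i.d.\ heavy-tailed entries.
\newblock {\em Israel Journal of Mathematics}, 227(2):507--544, 2018.

\bibitem{Rogozin}
B.~A. Rogozin.
\newblock An estimate for concentration functions.
\newblock {\em Theory of Probability and its Applications}, 6(1):94--97, 1961.

\bibitem{RV}
M.~Rudelson and R.~Vershynin.
\newblock The Littlewood--Offord problem and invertibility of random matrices.
\newblock {\em Advances in Mathematics}, 218(2):600--633, 2008.

\bibitem{Siegel}
G.~Siegel.
\newblock Upper bounds for the concentration function in a Hilbert space.
\newblock {\em Theory of Probability and its Applications}, 26(2):328--343, 1982.

\bibitem{TVK}
T.~Tao and V.~Vu, with an appendix by M.~Krishnapur.
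\newblock Random matrices: Universality of ESDs and the circular law.
\newblock {\em The Annals of Probability}, 38(5):2023--2065, 2010.

\end{thebibliography}

\end{document}
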